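\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\CM}{\mathcal M}
\newcommand{\CH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\fr}[1]{\langle #1\rangle}

\title{Curves of small $p$-rank over large prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\ge 5$ be prime. We prove that there is an absolute constant $C$ such
that every $g\ge(\log p)^C$ is the genus of a smooth projective curve over
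$\FF_p$ of $p$-rank $0$, and more generally of any given $p$-rank
$f\le g^{1/C}$. For fixed large $g$, such curves exist for all primes outside a
set of density at most $\exp(-g^{1/C})$. We also prove that, for fixed $p$, a
positive proportion of all genera occur for hyperelliptic curves over $\FF_p$
with $p$-rank $0$ and no extra automorphisms. The proofs combine tame covers of
the line with sieve methods and the equidistribution of small multiplicative
subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic $p$, there is a smooth
curve of genus $g$ and $p$-rank $f$ whenever $0\le f\le g$ \cite{FvdG}. For
$g\ge3$, Achter, Glass and Pries \cite{AGP} showed that it can be chosen with
trivial automorphism group, or hyperelliptic with automorphism group $\ZZ/2$.
These results come from dimension counts and do not control the field of
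definition. Zhu asked whether such curves exist over the prime field
\cite[Questions 1 and 2]{Z}; see also \cite[Remark 1.2]{AGP}. She settled the
hyperelliptic case for $p=2$, and pointed out the basic obstacle in general:
the lack of a construction of curves over $\FF_p$ with prescribed genus and
$p$-rank.

The usual tool for prescribing the $p$-rank is the Deuring--Shafarevich
formula. Tafazolian and Kazemifard \cite{TK} use it to settle the analogue of
Zhu's questions for Artin--Schreier curves, whose genus is a multiple of
$(p-1)/2$. This tool is not available when $p>2g+1$, because a curve of genus
$g\ge2$ then has no automorphism of order $p$. In this paper we construct curves
over $\FF_p$ of prescribed genus and small $p$-rank, where $p$ may be
exponentially large in a power of $g$.

\begin{corollary}\label{C1}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}[(i)]
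\item Suppose $p\ge5$, $g\ge(\log p)^C$ and $0\le f\le g^c$. Then there is a
smooth projective curve over $\FF_p$ of genus $g$ and $p$-rank $f$.
\item Suppose $g\ge C$. For all primes $p$ outside a set of density at most
$\exp(-g^c)$, every $f$ with $0\le f\le g^c$ is the $p$-rank of a smooth
projective curve over $\FF_p$ of genus $g$.
\end{enumerate}
\end{corollary}

Let $\CM_{g,f}$ be the locus of curves of $p$-rank at most $f$ in the moduli
space $\CM_g$. Part (i) says in particular that $\CM_{g,0}$, which has
codimension $g$, has an $\FF_p$-point for every prime $p$ with
$5\le p\le\exp(g^{1/C})$. Both parts follow from our main result
(Theorem \ref{T1}), whose only hypothesis on $p\ge5$ is that $p^2-1$ has at most
$g^c$ prime factors between $g^c$ and $g$. Our second result (Theorem \ref{T2})
concerns the hyperelliptic locus $\CH_g$. For each $p\ge5$, it gives a set of
genera of positive lower density in which there is a hyperelliptic curve $D$ over
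$\FF_p$ with $p$-rank $0$ and $\Aut(D)\simeq\ZZ/2$.

The proofs start from Bouw's upper bound for the $p$-rank of a tame cyclic cover
\cite{Bouw}: a Frobenius orbit of characters contributes nothing if one of its
members does not occur among the holomorphic differentials. It is known that this
can force the $p$-rank to vanish on a whole family; see for example \cite{CU}.
For covers with three branch points, Newton polygons and the densities of primes
for which they occur have been computed for many individual genera
\cite{LMPT,Sch}. The new task is to control all the orbits while obtaining
\emph{every} genus exactly, uniformly in $p$.

For this we use a cyclic cover of degree $2\ell_1\cdots\ell_r$, where $r$ is an
absolute constant. The primes $\ell_i$ are chosen so that $(\ell_i-1)/2$ has no
small prime factor, a device familiar from work on Artin's conjecture \cite{HB}.
A theorem of Bourgain, Glibichuk and Konyagin then shows that only the quadratic
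character contributes to the $p$-rank. Finally, the gaps between the $\ell_i$ are
arranged to form a number system, in which the genus can be adjusted exactly with
few branch points.

\begin{remark}
These results do not answer Zhu's questions in full. The curves in Corollary
\ref{C1} have non-trivial automorphisms and small $p$-rank, and the constants
are not computed. Theorem \ref{T2} controls the automorphism group, but only for
$f=0$ and not in every genus. Remark \ref{Rlimit} explains why the method cannot
reach all genera below a constant multiple of $\log p$.
\end{remark}

\subsection{Notation and background}

Throughout, $p\ge5$ is prime and $k=\overline{\FF}_p$. Curves are smooth,
projective and geometrically connected, and automorphisms are taken over $k$.
The Cartier operator $\CC$ on the rational differentials of a curve $X$ satisfies
$\CC(h^p\omega)=h\,\CC(\omega)$ and commutes with separable pullback. The
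$p$-rank of $X$ is the rank of $\CC^N$ on $H^0(X,\Omega^1)$ for large $N$.

For $t\in\RR/\ZZ$, let $\fr t\in[0,1)$ be its representative. An \emph{arc} is
an open interval in $\RR/\ZZ$. The letters $\ell$ and $q$ denote primes. Implied
constants, and the meaning of ``large'', are absolute unless a dependence is
indicated. In particular, they do not depend on $p$.

We use the fundamental lemma of the sieve and the Brun--Titchmarsh inequality
\cite[Chapter 6]{IK}, together with the following two results.

\begin{enumerate}[(A)]
\item \cite{BGK} For every $\beta>0$ there is $\eta\in(0,1)$ such that the
following holds when $\ell$ is large in terms of $\beta$. If
$\Gamma\subset\FF_\ell^*$ is a subgroup of order at least $\ell^\beta$ and
$a\in\FF_\ell^*$, then
\[
\Big|\sum_{h\in\Gamma}e^{2\pi i ah/\ell}\Big|\le |\Gamma|\,\ell^{-\eta}.
\]
By the Erd\H os--Tur\'an inequality, the set $\{ah/\ell:h\in\Gamma\}$ has
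discrepancy $O(\ell^{-\eta}\log\ell)$. So, for $\ell$ large in terms of $\beta$,
it meets every arc of length $\ell^{-\eta/2}$.

\item \cite{PPS} Let $\psi(y;d,a)$ be the sum of the von Mangoldt function
$\Lambda$ over the integers up to $y$ which are congruent to $a$ modulo $d$. Then
\[
\sum_{d\le y^{1/5}}\ \max_{(a,d)=1}
\Big|\psi(y+y^{3/4};d,a)-\psi(y;d,a)-\frac{y^{3/4}}{\varphi(d)}\Big|
\ll \frac{y^{3/4}}{(\log y)^{10}}.
\]
\end{enumerate}

\section{The case of $\CM_g$}

\subsection{A vanishing result}

Let $m_0,\dots,m_r$ be positive integers prime to $p$, and let
$F_0,\dots,F_r\in\FF_p[x]$ be monic. Suppose that the equations $y_i^{m_i}=F_i$
define an extension of $k(x)$ of degree $m_0\cdots m_r$. Let $X$ be the
corresponding curve over $\FF_p$.

Let $\Theta=\prod_i(\frac1{m_i}\ZZ/\ZZ)$. For $\theta\in\Theta$ and $b\in k$, put
\[
y^\theta=\prod_i y_i^{m_i\fr{\theta_i}},\qquad
e_b(\theta)=\Big\langle\sum_i\theta_i\ord_bF_i\Big\rangle,\qquad
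s(\theta)=\sum_{b\in k}e_b(\theta).
\]
Let $W_\theta$ be the space of holomorphic differentials on $X_k$ which lie in
$k(x)\,dx/y^\theta$. These are the eigenspaces of the Galois group, so
$H^0(X_k,\Omega^1)=\bigoplus_\theta W_\theta$. The next lemma is a case of
Bouw's bound \cite{Bouw}.

\begin{lemma}\label{Lvanish}
If $s(p^j\theta)\le1$ for some $j\ge0$, then a power of $\CC$ annihilates
$W_\theta$.
\end{lemma}

\begin{proof}
Since $y^{p\theta}/(y^\theta)^p\in k(x)$, we have
$\CC(W_{p\theta})\subset W_\theta$. Multiplication by $p$ permutes the finite set
$\Theta$, so some power of $\CC$ maps $W_\theta$ into $W_{p^j\theta}$. It
therefore suffices to show that $s(\theta)\le1$ implies $W_\theta=0$.

Multiplying $y^\theta$ by an element of $k(x)^*$ gives a branch $u$ of
$\prod_b(x-b)^{e_b(\theta)}$. If $0\ne\omega\in W_\theta$, then $u\omega=h\,dx$
for some $h\in k(x)^*$. At a point above $b\in k$ with ramification index $e$,
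this differential is regular and has order $e(\ord_bh+1)-1$. Thus $h$ is a
polynomial. At a point above $\infty$ with ramification index $e$, its order is
$-e(\deg h+1)-1<-e$. But $u$ has order $-e\,s(\theta)\ge-e$ there and $\omega$ is
regular, which is a contradiction.
\end{proof}

\subsection{An ordinary quotient}

The $p$-rank of our curves will come from a hyperelliptic quotient. We find one
over $\FF_p$ by isolating an extremal monomial, in the manner of the
Combinatorial Nullstellensatz \cite{Alon}.

\begin{lemma}\label{Lord}
For every $f\ge0$, there is a monic squarefree $G\in\FF_p[x]$ of degree $2f$,
with $G(0)=1$, such that the curve $y^2=xG(x)$ has $p$-rank $f$.
\end{lemma}

\begin{proof}
For $f=0$ take $G=1$. Suppose $f\ge1$. Write $xG=\sum_{\nu=1}^{2f+1}a_\nu x^\nu$,
where $a_1=a_{2f+1}=1$ and $a_2,\dots,a_{2f}$ are variables. Let $\mu=(p-1)/2$
and let $C_i$ be the coefficient of $x^i$ in $(xG)^\mu$. Let $\Phi_1$ be the
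determinant of $(C_{ip-j})_{1\le i,j\le f}$ and let $\Phi_2$ be the discriminant
of $G$. The curve is ordinary of genus $f$ whenever $\Phi_1\Phi_2\ne0$
\cite{Yui}.

Give $a_\nu$ the weight $w(\nu)=(\nu-1)(\nu-2f-1)$. The function $w$ is strictly
convex. It vanishes for the two constant coefficients and is negative for every
variable.

A term of $C_{ip-j}$ is a product of $\mu$ coefficients whose indices add up to
$ip-j$. Its weight is at least $\mu\,w((ip-j)/\mu)$, with equality only if all the
indices agree. For a permutation $\pi$, the sum
$\sum_i\mu\,w((ip-\pi(i))/\mu)$ equals a constant minus
$(2p/\mu)\sum_i i\pi(i)$. It is smallest only when $\pi$ is the identity. Since
$(ip-i)/\mu=2i$, the part of $\Phi_1$ of least weight is
$\prod_{i=1}^fa_{2i}^\mu$.

Next, replace each $a_\nu$ by $a_\nu\tau^{w(\nu)}$ and work over the field of
Laurent series in $\tau$. The Newton polygon of $G$ has a vertex at every index.
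So the roots of $G$ have leading terms
$-(a_\nu/a_{\nu+1})\tau^{w(\nu)-w(\nu+1)}$ for $1\le\nu\le2f$, and their
valuations strictly decrease with $\nu$. Hence the part of $\Phi_2$ of least
weight is
\[
\prod_{\nu=1}^{2f}(a_\nu/a_{\nu+1})^{2(\nu-1)}=\prod_{\nu=2}^{2f}a_\nu^2.
\]

Thus $\Phi_1\Phi_2$ has a unique monomial of least weight, and its exponents are
at most $\mu+2\le p-1$. Replacing $a_\nu^p$ by $a_\nu$ in any monomial increases
the weight. So this monomial survives when $\Phi_1\Phi_2$ is reduced modulo all
the $a_\nu^p-a_\nu$. Therefore $\Phi_1\Phi_2$ is non-zero at some point of
$\FF_p^{2f-1}$.
\end{proof}

\subsection{Admissible primes}

For an odd prime $\ell$, write $\ell^\flat=(\ell-1)/2$.

\begin{lemma}\label{Lsieve}
There is a constant $\alpha\in(0,1/2)$ such that, for large $y$, the interval
$(y,y+y^{3/4}]$ contains $\gg y^{3/4}/(\log y)^2$ primes $\ell\equiv3\bmod4$ for
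which every prime factor of $\ell^\flat$ exceeds $\ell^\alpha$.
\end{lemma}

\begin{proof}
Consider the numbers $\ell^\flat$, with weights $\log\ell$, for the primes
$\ell\equiv3\bmod4$ in the interval. For odd squarefree $d$, the condition
$d\mid\ell^\flat$ puts $\ell$ in one reduced class modulo $4d$. Proper prime
powers contribute $O(y^{7/10}\log y)$ to the sum in (B). So this is a sieve
problem of dimension one, with total mass asymptotic to $y^{3/4}/2$, local
densities $1/\varphi(d)$, and level $y^{1/5}/4$. Sift by the odd primes up to
$(2y)^\alpha$. If $\alpha$ is small enough, the fundamental lemma shows that the
remaining mass is
\[
\gg y^{3/4}\prod_{2<q\le(2y)^\alpha}\Big(1-\frac1{q-1}\Big)
\gg\frac{y^{3/4}}{\log y}.\qedhere
\]
\end{proof}

Fix this $\alpha$. Call a prime $\ell$ \emph{admissible} if
$\ell\equiv3\bmod4$ and every prime factor of $\ell^\flat$ exceeds
$\ell^\alpha$. Call admissible primes $\ell_1,\dots,\ell_r$ \emph{independent} if
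the numbers $\ell_i^\flat$ are pairwise coprime. Let $\delta=\eta/2$, where
$\eta$ is given by (A) for $\beta=\alpha$.

\begin{lemma}\label{Lorbit}
Let $T$ be large. Let $\ell_1,\dots,\ell_r>T$ be independent admissible primes
which do not divide $p(p^2-1)$. For each $i$, let $\theta_i$ be a non-zero
element of $\frac1{\ell_i}\ZZ/\ZZ$ and let $A_i$ be an arc of length
$T^{-\delta}$. Then there is $j\ge0$ such that $p^j\theta_i\in A_i$ for all $i$.
\end{lemma}

\begin{proof}
The order of $p^2$ modulo $\ell_i$ divides $\ell_i^\flat$ and is not $1$, so it
exceeds $\ell_i^\alpha$. By (A), there is $j_i$ with $p^{2j_i}\theta_i\in A_i$.
These orders are pairwise coprime, so the $j_i$ can be taken equal by the Chinese
remainder theorem.
\end{proof}

\subsection{A family of cyclic covers}

Let $T$ and $\ell_1,\dots,\ell_r$ be as in Lemma \ref{Lorbit}, and let
$n=\ell_1\cdots\ell_r$. Let $f\ge0$, let $G$ be as in Lemma \ref{Lord}, and let
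$\epsilon\in\{0,1\}$. In this subsection, $d$ runs over the divisors of $n$ other
than $n$. Choose distinct monic irreducible polynomials $h_d\in\FF_p[x]$ of
degrees $\kappa_d>2f+1$, and put $H_i=\prod_{\ell_i\nmid d}h_d$. Consider the
equations
\begin{equation}\label{Ecurve}
y_0^2=xG,\qquad y_1^{\ell_1}=x^\epsilon GH_1^2,\qquad
y_i^{\ell_i}=GH_i^2\quad(2\le i\le r).
\end{equation}
The first is ramified above $0$ and the others are ramified above the roots of
$h_1$. Their degrees are distinct primes different from $p$. So they define a
curve $X$ over $\FF_p$ which is geometrically a cyclic cover of $\PP$ of degree
$2n$.

\begin{lemma}\label{Lcover}
Suppose $8r(f+\sum_d\kappa_d)\le T^\delta$. Then $X$ has $p$-rank $f$, and its
genus is
\begin{equation}\label{Egenus}
f(2n-1)+\frac{1-n/\ell_1^\epsilon}{2}+\sum_d\kappa_d(n-d).
\end{equation}
\end{lemma}

\begin{proof}
For $i\ge1$, the right side of the $i$th equation has positive degree less than
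$\ell_i$. Also $xG$ has odd degree. So the ramification index is $2n$ above
$\infty$. It is $2n$ above the roots of $G$, it is $2\ell_1^\epsilon$ above $0$,
and it is $n/d$ above the roots of $h_d$. The Riemann--Hurwitz formula gives
\[
2g_X-2=-4n+(2f+1)(2n-1)+(2n-n/\ell_1^\epsilon)+\sum_d\kappa_d(2n-2d),
\]
which is equivalent to \eqref{Egenus}.

The spaces $W_\theta$ with $\theta_1=\dots=\theta_r=0$ add up to the space of
holomorphic differentials of the curve $y_0^2=xG$. They contribute $f$ to the
$p$-rank. We show that a power of $\CC$ annihilates every other $W_\theta$.

Suppose $\theta_a\ne0$ for some $a\ge1$, and put $\xi=T^{-\delta}$. Note that
$p\theta_0=\theta_0$ and $2\theta_0=0$. Apply Lemma \ref{Lorbit} to the non-zero
coordinates among $\theta_1,\dots,\theta_r$. It gives $\theta'=p^j\theta$ with
\[
\theta'_0=\theta_0,\qquad \theta'_a\in\theta_0+(0,\xi),\qquad
\theta'_i\in[0,\xi)\quad(i\ne0,a).
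\]
At a root $b$ of $G$, we have $e_b(\theta')=\fr{\sum_{i=0}^r\theta_i'}<r\xi$,
because the two copies of $\theta_0$ cancel. At a root $b$ of $h_d$, we have
$e_b(\theta')=\fr{\sum_{\ell_i\nmid d}2\theta'_i}<2r\xi$. Finally,
$e_0(\theta')=\fr{\theta_0+\epsilon\theta'_1}<\frac12+\xi$. Therefore
\[
s(\theta')<\frac12+\xi+2r\xi\Big(f+\sum_d\kappa_d\Big)
\le\frac12+\frac18+\frac14,
\]
and Lemma \ref{Lvanish} applies.
\end{proof}

\subsection{Every genus occurs}

Define the absolute constants
\[
J=\lceil10/\delta\rceil,\qquad t=8J+9,\qquad r=2J+t+1,\qquad M=18J+17.
\]
Given $g$, put $T=g^{1/M}$ and $Y=T^{1/J}$. Then $Y\le T^{\delta/10}$.

\begin{lemma}\label{Lgenus}
Let $g$ be large, let $0\le f\le Y$, and let $\CE$ be a set of at most $Y+1$
primes. Then there exist independent admissible primes $\ell_1,\dots,\ell_r$ in
$(T,g]$ and not in $\CE$, a choice of $\epsilon\in\{0,1\}$, and integers
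$\kappa_d\in[Y^3/2,\,2Y^3]$, such that \eqref{Egenus} equals $g$.
\end{lemma}

\begin{proof}
We choose the primes successively, all but the last in $(T,2T]$. At each stage,
call an admissible prime $\ell\notin\CE$ \emph{available} if $\ell^\flat$ is
coprime to $\lambda^\flat$ for every prime $\lambda$ already chosen. Each such
$\lambda^\flat$ has at most $1/\alpha$ prime factors, and they all exceed
$T^\alpha$. So an interval of length $L\ge T$ contains $O(LT^{-\alpha}+Y)$
admissible primes which are not available. By Lemma \ref{Lsieve}, there are always
$\gg T/(\log T)^2$ available primes in $(T,2T]$. Likewise, there is always an
available prime in $(Z,Z+Z^{3/4}]$ when $T^2\le Z\le g$.

For a squarefree integer $N$, say that an integer $E$ is
\emph{$(N,U)$-representable} if there are integers $b_d$, indexed by the divisors
$d<N$ of $N$, such that
\[
E=\sum_db_d\,d,\qquad \sum_db_d=0,\qquad \sum_d|b_d|\le U.
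\]
When $N=n$, replacing each $\kappa_d$ by $\kappa_d-b_d$ adds exactly $E$ to
\eqref{Egenus}.

\smallskip
\emph{Step 1: gaps of every scale.}
For $0\le j<J$, we choose two primes $\lambda_j<\lambda_j'$ in $(T,2T]$ whose
difference $u_j$ satisfies
\[
Y^j\le u_j\le Y^j(\log T)^3.
\]
Let $K=\lceil Y^j\rceil$, so that $K\le2T/Y$. List the available primes in
$(T,2T]$ in increasing order, and cut the list into blocks of $2K$ consecutive
members. There are $\gg T/(K(\log T)^2)$ full blocks, so one of them has diameter
$O(K(\log T)^2)$. Let $\lambda_j$ be its first member. Each of its last $K$
members $\lambda$ satisfies $\lambda-\lambda_j\ge K$. A common prime factor of
$\lambda^\flat$ and $\lambda_j^\flat$ divides $\lambda-\lambda_j$, so such a
factor exists for at most $O(K(\log T)^2T^{-\alpha})<K$ of these members. Let
$\lambda'_j$ be one of the others.

Put $n_1=\prod_j\lambda_j\lambda_j'$. We claim that every even $E$ with
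$|E|\le4T$ is $(n_1,Y^2)$-representable. Each $u_j$ is $(n_1,2)$-representable,
and so is $\lambda_0-1$. Dividing with remainder by $u_{J-1},\dots,u_0$ in turn
gives
\[
E=\sum_jv_ju_j+E',\qquad 0\le E'<u_0,\qquad \sum_j|v_j|\ll Y(\log T)^3,
\]
and $E'$ is even. The same division, applied to $\lambda_0-1$, leaves a remainder
$\rho<u_0$ which is $(n_1,O(Y(\log T)^3))$-representable. Moreover
\[
\gcd(\rho,u_0)=\gcd(\lambda_0-1,\lambda_0'-1)=2.
\]
Hence $E'=a\rho+a'u_0$ for integers $a,a'$ of absolute value at most
$u_0\le(\log T)^3$. So $E$ is $(n_1,O(Y(\log T)^6))$-representable, which proves
the claim.

\smallskip
\emph{Step 2: extending the range.}
Choose successively $t$ more available primes $q_1,\dots,q_t$ in $(T,2T]$. Put
$R=q_1\cdots q_t$ and $n_0=n_1R$. An even $E$ with $|E|<2R$ can be written as
\[
E=\pm\sum_{i=1}^t2e_i\,q_1\cdots q_{i-1},\qquad 0\le e_i<q_i.
\]
Applying Step 1 to each $2e_i$ shows that $E$ is $(n_0,tY^2)$-representable.

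Now let $\ell\le R$ be a prime not dividing $n_0$. An even $E$ with $|E|<2R\ell$
has the form $\pm(E_0+\ell E_1)$, with $E_0$ and $E_1$ even and in $[0,2R)$. Thus
\begin{equation}\label{Erep}
\text{every even $E$ with $|E|<2R\ell$ is $(n_0\ell,2tY^2)$-representable.}
\end{equation}

\smallskip
\emph{Step 3: the last prime.}
Label the primes chosen so far as $\ell_1,\dots,\ell_{r-1}$. Choose $\epsilon$ so
that $g\equiv f+r+\epsilon\bmod2$, and let $B=\lceil Y^3\rceil$. Let $\sigma$
denote the sum-of-divisors function. If $n=n_0\ell$ and every $\kappa_d$ equals
$B$, then the sum in \eqref{Egenus} is $B(2^rn-\sigma(n_0)(\ell+1))$. So
\eqref{Egenus} equals $A\ell-A'$, where
\[
A=2fn_0-\frac{n_0}{2\ell_1^\epsilon}+B(2^rn_0-\sigma(n_0)),\qquad
A'=f-\frac12+B\sigma(n_0).
\]
Since $n_0\le\sigma(n_0)\le2n_0$, both $A$ and $A'$ have order of magnitude
$Y^3n_0\asymp Y^3T^{10J+9}$. Put $Z=(g+A')/A$, so that
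$Z\asymp T^{8J+8}/Y^3$. Choose an available prime $\ell_r=\ell$ in
$(Z,Z+Z^{3/4}]$. Then $2T<\ell\le T^{t}\le R\le g$.

The error $E=g-(A\ell-A')$ equals $A(Z-\ell)$. Since $n_0\ll T^{2J}R$ and
$Z^{1/4}\gg T^{2J+2}/Y$, we have
\[
|E|\le AZ^{3/4}\ll\frac{Y^4}{T^2}\,RZ.
\]
Hence $|E|<2R\ell$. Next, $n/\ell_1^\epsilon$ is a product of $r-\epsilon$ primes
congruent to $3$ modulo $4$, and each $n-d$ is even. So \eqref{Egenus} is
congruent to $f+r+\epsilon$ modulo $2$, and $E$ is even. Let $b_d$ be the
coefficients given by \eqref{Erep}, and put $\kappa_d=B-b_d$. Then \eqref{Egenus}
equals $g$. Since $|b_d|\le2tY^2$, each $\kappa_d$ lies in $[Y^3/2,\,2Y^3]$.
\end{proof}

\subsection{The main result for $\CM_{g,f}$}

\begin{theorem}\label{T1}
There are absolute constants $c>0$ and $g_0$ with the following property. Suppose
that $g\ge g_0$, that $p\ge5$, and that at most $g^c$ primes in the interval
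$(g^c,g]$ divide $p^2-1$. Then, for every $f$ with $0\le f\le g^c$, there is a
smooth projective curve over $\FF_p$ of genus $g$ and $p$-rank $f$.
\end{theorem}

\begin{proof}
Take $c=1/(JM)$, so that $g^c=Y\le T$. Let $\CE$ consist of $p$ and the prime
factors of $p^2-1$ in $(Y,g]$. Apply Lemma \ref{Lgenus}. The resulting primes
$\ell_i$ do not divide $p(p^2-1)$.

There are at least $p^\kappa/(2\kappa)$ monic irreducible polynomials of degree
$\kappa$ over $\FF_p$. This exceeds $2^r$ when $\kappa\ge Y^3/2$ and $g$ is
large. So there are distinct monic irreducible $h_d$ of degrees $\kappa_d$. For
large $g$, we also have $\kappa_d>2f+1$ and
\[
8r\Big(f+\sum_d\kappa_d\Big)\le 8r\cdot2^{r+2}\,Y^3\le T^\delta.
\]
By Lemma \ref{Lcover}, the curve \eqref{Ecurve} has genus $g$ and $p$-rank $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The integer $p^2-1$ has at most $3\log p$ prime factors. Since
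$\log p\ge\log5>1$, the inequality $g\ge(\log p)^C$ implies both $g\ge g_0$ and
$g^c\ge3\log p$ when $C$ is large. This proves (i).

For (ii), let $N=\lfloor g^c\rfloor+1$. By Dirichlet's theorem, the primes $p$
for which $p^2-1$ is divisible by $N$ given distinct odd primes $\ell$ have
density $\prod_\ell2/(\ell-1)$. By Mertens' theorem, the sum
$S=\sum_{g^c<\ell\le g}2/(\ell-1)$ is $O(1)$. So the primes which fail the
hypothesis of Theorem \ref{T1} have density at most $S^N/N!$. This is at most
$e^{-N}$ for large $g$.
\end{proof}

\section{The case of $\CH_g$}

Let $D_n\in\ZZ[x]$ be the polynomial with $D_n(v+v^{-1})=v^n+v^{-n}$. It
satisfies
\begin{equation}\label{Eode}
(x^2-4)D_n''+xD_n'-n^2D_n=0.
\end{equation}
Suppose $n>1$ and $n\equiv1\bmod2p$. The roots of $D_n$ in $k$ are the elements
$\zeta+\zeta^{-1}$ with $\zeta^{2n}=-1$. They are simple and different from
$\pm2$. So
\[
X_n:\quad y^2=(x+2)D_n(x)
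\]
is a hyperelliptic curve over $\FF_p$ of genus $(n-1)/2$. Curves of this kind go
back to \cite{TTV}.

\subsection{No extra automorphisms}

Automorphisms of Chebyshev curves, and projective symmetries of the roots of
$D_n$, are studied in \cite{BR,TT}. The case needed here has a short direct
proof.

\begin{lemma}\label{Laut}
If $n>1$ and $n\equiv1\bmod2p$, then $\Aut(X_n)\simeq\ZZ/2$.
\end{lemma}

\begin{proof}
Write $D=D_n$. Let $\gamma$ be a fractional linear transformation which permutes
the roots of $(x+2)D$. We must show that $\gamma$ is the identity. Let $L$ be the
denominator of $\gamma$, a polynomial of degree at most one. Comparing divisors
gives $D\circ\gamma=QD$, where $Q$ is a constant multiple of
$(x+2)/((\gamma+2)L^{n+1})$.

There are at least $n-1$ roots $b$ of $D$ such that $\gamma(b)$ is also a root of
$D$. At such a point, $Q$ is a unit. Compute $(D\circ\gamma)''/(D\circ\gamma)'$ at
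$b$ in two ways, using \eqref{Eode} at both $b$ and $\gamma(b)$. This gives
\[
\frac{\gamma''}{\gamma'}-\frac{\gamma\gamma'}{\gamma^2-4}
=\frac{2Q'}{Q}-\frac{x}{x^2-4}\qquad\text{at }x=b.
\]
Put $\Omega=\frac12\dlog(x^2-4)-2\dlog(x+2)$. Since $\dlog\gamma'=-2\dlog L$, the
equality says that the differential
\[
\omega=\Omega-\gamma^*\Omega+2n\dlog L
\]
vanishes at $b$. The poles of $\omega$ are simple, and they lie in
$\{2,-2,\infty\}$ or its preimage under $\gamma$. A non-zero differential on $\PP$
with at most six simple poles has at most four zeros. Since $n-1\ge10$, we
conclude that $\omega=0$.

Define $\rho(P)=\Res_P\Omega$ for $P\ne\infty$, and
$\rho(\infty)=\Res_\infty\Omega-2n$. The residue of $\omega$ at $P$ is
$\rho(P)-\rho(\gamma(P))$. So $\rho$ is invariant under $\gamma$. It vanishes
outside $\{2,-2,\infty\}$, and
\[
\rho(2)=\tfrac12,\qquad\rho(-2)=-\tfrac32,\qquad\rho(\infty)=1-2n=-1.
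\]
These values are distinct and non-zero because $p\ge5$. Thus $\gamma$ fixes three
points and is the identity.
\end{proof}

\subsection{When the $p$-rank is zero}

Let $z>p$ be large. By (A), we may assume that, for $\ell>z$, every coset of a
subgroup of $\FF_\ell^*$ of order at least $\ell^{1/6}$ meets every arc of length
$1/2$ after division by $\ell$. For $\ell\mid n$, let $n_\ell$ be the product of
the prime factors of $n$ which are smaller than $\ell$. Call $n$
\emph{$z$-regular} if it is squarefree and, for every $\ell\mid n$, we have
$\ell>z$ and $p^{\varphi(n_\ell)}$ has order at least $\ell^{1/6}$ modulo $\ell$.

\begin{lemma}\label{Lzero}
If $n>1$ is $z$-regular and $n\equiv1\bmod2p$, then $X_n$ has $p$-rank $0$.
\end{lemma}

\begin{proof}
The curve $w^2=v^{2n}+1$ covers $X_n$, by $x=v+v^{-1}$ and
$y=w(v+1)v^{-(n+1)/2}$. So it suffices to show that this curve has $p$-rank $0$.
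It has the form treated in Lemma \ref{Lvanish}, with equations $y_0^2=x+1$ and
$y_1^{2n}=x$. Here $s(\theta)=\fr{\theta_0}+\fr{\theta_1}$ and
$\fr{\theta_0}\le1/2$. Thus it is enough to find $j$ with
$\fr{p^j\theta_1}\le1/2$.

This is clear if $2\theta_1=0$. Otherwise, let $\ell$ be the largest prime
dividing the order of $\theta_1$. Write $\theta_1=\theta'+a/\ell$, where
$2n_\ell\theta'=0$ and $\ell\nmid a$. The powers of $p^{\varphi(n_\ell)}$ fix
$\theta'$. By regularity, one of them moves $a/\ell$ into the arc
$-\theta'+(0,1/2)$.
\end{proof}

\begin{lemma}\label{Ldensity}
If $z$ is large in terms of $p$, then the $z$-regular integers $n\equiv1\bmod2p$
have positive lower density.
\end{lemma}

\begin{proof}
Let $\chi(\ell)=1$ if $\ell\ne p$ and $p$ has order less than $\ell^{1/3}$ modulo
$\ell$, and let $\chi(\ell)=0$ otherwise. Put
\[
b(\ell)=\frac1{\ell^2}+\frac{\chi(\ell)}{\ell}
+\frac{6}{\ell\log\ell}\sum_{q<\ell}\frac{\log\gcd(\ell-1,q-1)}{q}.
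\]
We first check that $\sum_\ell b(\ell)$ converges. A prime $\ell\le y$ with
$\chi(\ell)=1$ divides $\prod_{j<y^{1/3}}(p^j-1)$. So there are $O(y^{2/3}\log p)$
such primes, and the sum of their reciprocals converges. By the Brun--Titchmarsh
inequality, the inner sum in $b(\ell)$ equals
\[
\sum_{d\mid\ell-1}\Lambda(d)\sum_{\substack{q<\ell\\ q\equiv1\bmod d}}\frac1q
\ \ll\ \log\log\ell\sum_{d\mid\ell-1}\frac{\Lambda(d)}{\varphi(d)}
\ \ll\ (\log\log\ell)^2
\]
for large $\ell$. This proves the convergence. Take $z$ so large that
$\sum_{\ell>z}b(\ell)<1/2$.

Let $\mathcal N$ be the set of positive $n\equiv1\bmod2p$ with no prime factor up
to $z$. It has a density $V>0$. For $\ell>z$, let $\mathcal B_\ell$ be the set of
positive multiples $n$ of $\ell$ such that $\ell^2\mid n$, or $\chi(\ell)=1$, or
\[
\sum_{q\mid n,\ z<q<\ell}\log\gcd(\ell-1,q-1)>\frac{\log\ell}6.
\]
If $n\in\mathcal N$ lies in no $\mathcal B_\ell$, then $n$ is squarefree and
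$\gcd(\ell-1,\varphi(n_\ell))\le\ell^{1/6}$ for each $\ell\mid n$. Since also
$\chi(\ell)=0$, the integer $n$ is $z$-regular.

By Markov's inequality, $\mathcal B_\ell$ has at most $b(\ell)y$ elements up to
$y$, for every $y$. By the same inequality and the Chinese remainder theorem,
$\mathcal B_\ell\cap\mathcal N$ has density at most $Vb(\ell)$. Fix $z'>z$, and use
the second bound for $\ell\le z'$ and the first for $\ell>z'$. The $z$-regular
elements of $\mathcal N$ then have lower density at least
$V/2-\sum_{\ell>z'}b(\ell)$. This is positive for large $z'$.
\end{proof}

\subsection{The main result for $\CH_{g}$}

\begin{theorem}\label{T2}
Let $p\ge5$. For all $g$ in a set of positive lower density, there is a
hyperelliptic curve $D$ over $\FF_p$ of genus $g$ and $p$-rank $0$ with
$\Aut(D)\simeq\ZZ/2$.
\end{theorem}

\begin{proof}
Take $D=X_n$ and $g=(n-1)/2$, with $n>1$ as in Lemma \ref{Ldensity}. The result
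follows from Lemmas \ref{Laut} and \ref{Lzero}.
\end{proof}

\begin{corollary}
For $p$ and $g$ as in Theorem \ref{T2}, there is a principally polarized abelian
variety over $\FF_p$ of dimension $g$ and $p$-rank $0$ whose only geometric
automorphisms are $\pm1$.
\end{corollary}

\begin{proof}
By Torelli's theorem, the polarized Jacobian of the hyperelliptic curve $D$ has
the same automorphism group as $D$.
\end{proof}

\begin{remark}\label{Rlimit}
Apart from the value of $C$, the range of $g$ in Corollary \ref{C1}(i) is the
limit of this method. An abelian group of order prime to $p$ acting faithfully on
a curve of genus $g\ge2$ has order at most $4g+4$. By Linnik's theorem, there is a
prime $p\le\exp(O(g))$ which is congruent to $1$ modulo every positive integer up
to $4g+4$. For such $p$, multiplication by $p$ fixes every character $\theta$.
Lemma \ref{Lvanish} then applies only when $W_\theta=0$, and so gives no bound on
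the $p$-rank. We do not know whether, for a fixed large $g$, the locus $\CM_{g,0}$
has an $\FF_p$-point for all such primes.
\end{remark}

\end{document}
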